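\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,mathtools}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Hone}{H^1_0(\Omega)}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dmu}[1]{|x|^{-#1}\dx}
\newcommand{\HS}[1]{2^*(#1)}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\supp}{\operatorname{supp}}
\title[A short proof of the sharp subcritical criterion]{A Short Proof of the Sharp Subcritical Existence Criterion for Hardy--Sobolev Equations with Competing Nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Tang and Lv recently determined the subcritical exponents for which the Dirichlet problem for $-\Delta u=|x|^{-s_2}u^{q-1}-\lambda|x|^{-s_1}u^{p-1}$, on a bounded $C^2$ domain with the origin on its boundary, has a positive solution for every $\lambda>0$. They also showed that the mountain-pass levels are then attained. We give a short proof of their theorem. It rests on one inequality, obtained by a change of variables, which shows that a localized dilation lowers the energy of every nonnegative function of large norm and bounded energy. The standard deformation lemma then applies at the given value of $\lambda$. Boundary regularity theory, a priori bounds, the Pohozaev identity and the monotonicity trick are not used, and the boundary only has to be $C^1$ near the origin. The same inequality gives the uniform energy estimate of Tang and Lv, up to and including the critical source exponent.
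\end{abstract}

\maketitle

\section{Introduction and main results}
This paper is concerned with positive weak solutions $u\in\Hone$ of
\begin{equation}\label{eq:problem}
\begin{cases}
-\Delta u=|x|^{-s_2}u^{q-1}-\lambda |x|^{-s_1}u^{p-1} &\text{in }\Omega,\\
u=0 &\text{on }\partial\Omega.
\end{cases}
\end{equation}
Here $\lambda>0$, $N\geq3$, and $\Omega\subset\R^N$ is a bounded connected open set with $0\in\partial\Omega$. We ask only that $\partial\Omega$ be $C^1$ near the origin. Thus, after a rotation, there are a ball $B_{r_0}$ centered at $0$ and $h\in C^1(\R^{N-1})$ with
\begin{equation}\label{eq:chart}
\Omega\cap B_{r_0}=\{(x',x_N)\in B_{r_0}:x_N>h(x')\},\qquad h(0)=0,\quad\nabla h(0)=0.
\end{equation}
With $\HS{s}=2(N-s)/(N-2)$, the standing conditions on the exponents are
\begin{equation}\label{eq:assumptions}
0\leq s_1<s_2<2,\qquad 2<q<p<\HS{s_1},\qquad q<\HS{s_2}.
\end{equation}

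Problem \eqref{eq:problem} is the subcritical version of a question of Li and Lin \cite[Remark 1.2]{LiLin}. Since the absorption term has the higher power, the Ambrosetti--Rabinowitz condition fails, and the difficulty is to find bounded Palais--Smale sequences. Solvability for large $\lambda$ is governed by the exponent
\[
q_0(p)=2+\frac{2-s_2}{2-s_1}(p-2).
\]
For $q<q_0(p)$, Tang and Tang \cite[Theorem 1.1 and Lemma 2.2]{TTa} showed that positive solutions exist when $\lambda$ is small and do not exist when $\lambda$ is large. In \cite[Theorem 1.1]{TTb} they solved the problem for all $\lambda>0$ on star-shaped domains, in part of the range $q>q_0(p)$. The complete criterion, on $C^2$ domains, is due to Tang and Lv \cite[Theorem 1.1]{TL}. At the critical exponent $q=\HS{s_2}$, under conditions on $p$ and on the curvature at $0$, Cerami, Zhong and Zou \cite[Theorem 1.6]{CZZ} found solutions for almost every $\lambda$. He and Lv \cite[Theorem 1.1]{HL} reached every $\lambda$ by a blow-up analysis, with no hypothesis on the boundary away from $0$.

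The existence proofs in \cite{HL} and \cite{TL} first produce solutions for almost every parameter by the monotonicity trick \cite{J99}, and then estimate these solutions in order to pass to the limit. In \cite{TL} the estimate comes from a localized Pohozaev identity. That identity is justified by Moser iteration and boundary $W^{2,m}$ theory, and its error terms are controlled by a barrier and by $C^{1,\alpha}$ bounds away from the origin. A second passage to the limit gives the least mountain-pass level.

We work at a fixed $\lambda$ and deform paths, so none of these steps is needed. The deformation contracts a function toward the origin. It amplifies the function near $0$ and damps it wherever the contraction is not close to a true dilation. Because of the damping, all errors caused by localization are of lower order, and Young's inequality absorbs them. The resulting inequality (Lemma \ref{lem:dilation}) holds for every nonnegative function in $\Hone$. It pushes the part of an almost optimal path that lies outside a fixed ball below the minimax level. The usual deformation lemma deals with the rest of the path.

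Several ideas in this argument have appeared before. Scalings were brought into minimax arguments by Jeanjean \cite{J97}; see also Hirata and Tanaka \cite{HT}. The scheme closest to ours is that of Guida and Rolando \cite[Theorem 1.1]{GR}, which they trace to Ambrosetti and Struwe \cite{AS}: one rescales an almost optimal path and then deforms it within a bounded set. They assume scaling inequalities without remainder terms, which exact dilations provide when $\Omega$ is star-shaped about $0$. Our vector field is a Lipschitz variant of the tilted field used by Tang and Lv \cite[Section 2]{TL2} to prove a Pohozaev inequality for solutions. Coupling a vector field with a variable amplitude is familiar from the identity of Pucci and Serrin \cite{PS} and from the transformation groups of Reichel \cite{R}. What is added here is Lemma \ref{lem:dilation} and its application to \eqref{eq:problem}.

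Write $\norm{u}^2=\int_\Omega|\nabla u|^2\dx$ and $u^\pm=\max\{\pm u,0\}$. The energy of \eqref{eq:problem} is $J_\lambda=E_\lambda-G$, where
\[
E_\lambda(u)=\frac12\int_\Omega|\nabla u|^2\dx+\frac\lambda p\int_\Omega(u^+)^p\dmu{s_1},\qquad
G(u)=\frac1q\int_\Omega(u^+)^q\dmu{s_2}.
\]
Let $\Gamma(e)$ be the set of continuous paths $\gamma:[0,1]\to\Hone$ from $0$ to $e$, and put
\[
\Gamma_\lambda=\bigcup_{e\geq0,\ J_\lambda(e)<0}\Gamma(e),\qquad
c_\lambda(e)=\inf_{\gamma\in\Gamma(e)}\max_{[0,1]}J_\lambda\circ\gamma,\qquad
c_\lambda=\inf_{\gamma\in\Gamma_\lambda}\max_{[0,1]}J_\lambda\circ\gamma.
\]
For $C^2$ domains, the following statement is \cite[Theorem 1.1]{TL}.

\begin{theorem}\label{thm:exist}
Assume \eqref{eq:chart} and \eqref{eq:assumptions}. The condition $q>q_0(p)$ is necessary and sufficient for \eqref{eq:problem} to have a positive solution for all $\lambda>0$. When it is satisfied, the following also hold.
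\begin{enumerate}
\item[(i)] For each $\lambda>0$ we have $\Gamma_\lambda\ne\varnothing$, and $c_\lambda$ is positive and is the energy of a positive solution.
\item[(ii)] For each $\lambda>0$ and each nonnegative $e\in\Hone$ with $J_\lambda(e)<0$, the level $c_\lambda(e)$ is positive and is the energy of a positive solution.
\item[(iii)] On each compact interval $\Lambda\subset(0,\infty)$ we have $0<\inf_{\lambda\in\Lambda} c_\lambda\leq\sup_{\lambda\in\Lambda} c_\lambda<\infty$.
\end{enumerate}
\end{theorem}

Our proof does not use the energy estimate \cite[Theorem 1.3]{TL}. That estimate is needed in \cite{TL} for the limit $q\to\HS{s_2}$, so we show in the last section that it also follows from Lemma \ref{lem:dilation}.

\begin{theorem}\label{thm:estimate}
Assume \eqref{eq:chart}, $0\leq s_1<s_2<2$ and $2<p<\HS{s_1}$. Let $q_0(p)<q_1\leq q_2\leq\HS{s_2}$ with $q_2<p$, and let $\lambda_->0$. There are $c_0=c_0(N,s_1,s_2,p,q_1)>0$ and $K_0>0$ such that
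\[
J_\lambda(u)\geq c_0\left(\norm u^2+\lambda\int_\Omega u^p\dmu{s_1}\right)-K_0
\]
whenever $q\in[q_1,q_2]$, $\lambda\geq\lambda_-$ and $u$ is a positive solution of \eqref{eq:problem}.
\end{theorem}

\begin{remark}
The simplification concerns the existence of solutions at the minimax levels. The proofs of necessity and of the mountain-pass geometry were already short, and ours are minor variants of those in \cite[Section 4]{TL}. The theorems on critical limits in \cite{TL} are not treated here.
\end{remark}

\section{Preliminaries}
Functions in $\Hone$ are extended by zero to $\R^N$, the balls $B_r$ are centered at $0$, and $C$ stands for various positive constants. We use the Hardy and Hardy--Sobolev inequalities in the form
\begin{equation}\label{eq:HS}
\int_\Omega|u|^l\dmu{s}\leq C\norm u^l\qquad(u\in\Hone,\ 0\leq s\leq2,\ 2\leq l\leq\HS{s}).
\end{equation}
They imply that $J_\lambda\in C^1(\Hone,\R)$, even if $q=\HS{s_2}$. The three lemmas of this section are standard.

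\begin{lemma}\label{lem:PS}
Under \eqref{eq:assumptions}, every bounded sequence $(u_n)$ in $\Hone$ with $J_\lambda'(u_n)\to0$ has a convergent subsequence.
\end{lemma}
\begin{proof}
We may assume that $u_n\to u$ weakly and almost everywhere. Let $(l,s)$ be $(p,s_1)$ or $(q,s_2)$. With respect to the finite measure $\dmu{s}$ on $\Omega$, the sequence is bounded in $L^{\HS{s}}$, so it converges in $L^l$ by Vitali's theorem. H\"older's inequality gives $\int_\Omega(u_n^+)^{l-1}(u_n-u)\dmu{s}\to0$. Hence $\norm{u_n-u}^2=\langle J_\lambda'(u_n),u_n-u\rangle+o(1)\to0$.
\end{proof}

\begin{lemma}\label{lem:positive}
Every nonzero critical point $u$ of $J_\lambda$ is a positive solution of \eqref{eq:problem}.
\end{lemma}
\begin{proof}
Testing with $u^-$ shows that $u\geq0$. Since $p>q$, on a ball compactly contained in $\Omega$ the right-hand side of \eqref{eq:problem} is at most a constant $M$. Thus $u+M|x|^2/(2N)$ is weakly subharmonic there, and $u$ is locally bounded by the mean value inequality. Then $\Delta u$ is locally bounded, so $u$ is continuous in $\Omega$. Moreover, $-\Delta u+Vu\geq0$ with the locally bounded coefficient $V=\lambda|x|^{-s_1}u^{p-2}\geq0$. As $\Omega$ is connected, the strong maximum principle \cite[Theorem 8.19]{GT} gives $u>0$.
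\end{proof}

The last lemma is the quantitative deformation lemma \cite[Lemma 2.3]{W}, with $\delta=1$.

\begin{lemma}\label{lem:deformation}
Let $H$ be a Banach space, $J\in C^1(H,\R)$, $S\subset H$, $c\in\R$ and $\varepsilon>0$. Suppose that
\begin{equation}\label{eq:slope}
\norm{J'(u)}_{H^*}\geq8\varepsilon\quad\text{whenever }\operatorname{dist}(u,S)\leq2\text{ and }|J(u)-c|\leq2\varepsilon.
\end{equation}
Then there is a continuous map $\eta:H\to H$ with $J\circ\eta\leq J$, such that $\eta(u)=u$ if $|J(u)-c|>2\varepsilon$, and $J(\eta(u))\leq c-\varepsilon$ if $u\in S$ and $J(u)\leq c+\varepsilon$.
\end{lemma}

\section{An energy inequality for localized dilations}
The value $q=\HS{s_2}$ is permitted throughout this section. Put
\[
\beta=\frac{2-s_1}{p-2},\qquad\mu=2\beta-(N-2),\qquad\kappa=\beta\,(q-q_0(p)).
\]
Then $\mu>0$, because $p<\HS{s_1}$, and
\begin{equation}\label{eq:rates}
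p\beta-(N-s_1)=\mu,\qquad q\beta-(N-s_2)=\mu+\kappa.
\end{equation}
If the integrals are taken over $\R^N$, the dilation $v_t(x)=\ee^{\beta t}v(\ee^tx)$ therefore satisfies
\begin{equation}\label{eq:scaling}
E_\lambda(v_t)=\ee^{\mu t}E_\lambda(v),\qquad G(v_t)=\ee^{(\mu+\kappa)t}G(v).
\end{equation}
So $q>q_0(p)$ means that $G$ grows faster than $E_\lambda$ under concentration at the origin. The map $x\mapsto\ee^{-t}x$ need not send $\Omega$ into itself, and we first construct a substitute which does. The function $\omega$ below measures the distortion.

\begin{lemma}\label{lem:contraction}
Given $\delta\in(0,1)$, there are $r>0$, $t_0\in(0,1)$, a bounded smooth function $\omega\geq0$ on $\R^N$ with $\omega=2\delta$ on $B_r$, and a compactly supported Lipschitz field $X$, smooth away from $0$ and with $X(0)=0$, such that the maps $\varphi_t(x)=x-tX(x)$, $0\leq t\leq t_0$, have the following properties.
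\begin{enumerate}
\item[(a)] $\varphi_t$ is a bi-Lipschitz homeomorphism of $\R^N$, and $\varphi_t(\Omega)\subset\Omega$.
\item[(b)] For $x\ne0$, the ratio $|\varphi_t(x)|/|x|$ and all singular values of $D\varphi_t(x)$ lie between $\ee^{-t-t\omega(x)}$ and $\ee^{-t+t\omega(x)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $r<r_0/3$ such that $|\nabla h(x')|\leq\delta/2$ for $|x'|\leq3r$. Let $\chi\in C_c^\infty(B_{3r};[0,1])$ be equal to $1$ on $B_{2r}$, and set
\[
X(x)=\chi(x)\big(x-\delta|x|\mathbf n\big),\qquad\mathbf n=(0,\dots,0,1).
\]
The quotient $|X(x)-x|/|x|$ and the operator norm $|DX(x)-I|$ are bounded on $\R^N\setminus\{0\}$, and both equal $\delta$ on $B_{2r}\setminus\{0\}$. Hence there is a smooth $\omega$, equal to $2\delta$ on $B_r$ and constant outside $B_{2r}$, such that both are at most $\omega(x)-\delta$. Fix $t_0\in(0,1)$ with $t_0\operatorname{Lip}(X)\leq1/2$ and $t_0(1+\max\omega)^2\leq2\delta$.

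By the contraction principle, $\varphi_t$ is a bi-Lipschitz homeomorphism. It fixes every point outside $B_{3r}$. For $x\in\Omega\cap B_{3r}$, put $\tau=t\chi(x)<1$ and $y=\varphi_t(x)=(1-\tau)x+\tau\delta|x|\mathbf n$. Then $|y|\leq|x|$. Since $|y'-x'|\leq\tau|x|$ and $h(x')\leq\delta|x|/2$, we get
\[
h(y')\leq h(x')+\tfrac12\tau\delta|x|\leq(1-\tau)h(x')+\tau\delta|x|<y_N.
\]
Thus $y\in\Omega$, and (a) follows.

Next write $\varphi_t(x)=(1-t)x-t(X(x)-x)$ and $D\varphi_t=(1-t)I-t(DX-I)$. This shows that the quantities in (b) differ from $1-t$ by at most $t(\omega-\delta)$. They are therefore at most $1-t+t\omega\leq\ee^{-t+t\omega}$. With $z=t(1+\omega)$, they are at least $1-z+t\delta\geq1-z+z^2/2\geq\ee^{-z}$.
\end{proof}

We now compensate for the distortion by lowering the amplitude exponent $\beta$ where $\omega$ is large.

\begin{lemma}\label{lem:dilation}
Let $q>q_0(p)$, $0<\theta\leq\kappa/4$ and $\lambda>0$. There are $t_0\in(0,1)$, $K>0$ and uniformly bounded linear operators $T_t$ on $\Hone$, $0\leq t\leq t_0$, such that $T_0$ is the identity, $(t,u)\mapsto T_tu$ is continuous, and
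\begin{equation}\label{eq:key}
J_\lambda(T_tu)\leq\ee^{\mu t}\Big[J_\lambda(u)-\theta t\big(E_\lambda(u)-2J_\lambda(u)-K\big)\Big]
\end{equation}
for all $t\in[0,t_0]$ and all nonnegative $u\in\Hone$.
\end{lemma}
\begin{proof}
Put $L=(p+1)(N+2)$ and apply Lemma \ref{lem:contraction} with $\delta=\min\{1/2,\theta/L\}$. Define $T_t$ by
\begin{equation}\label{eq:T}
(T_tu)(\varphi_t(x))=\ee^{ta(x)}u(x)\quad(x\in\R^N),\qquad a=\beta-(N+2)\omega.
\end{equation}
By (b), and since $s_1,s_2<2$, the three quantities
\[
|\det D\varphi_t|,\qquad|(D\varphi_t)^{-1}|^2,\qquad\big(|\varphi_t(x)|/|x|\big)^{-s_i}
\]
lie between $\ee^{-Nt\pm Nt\omega}$, between $\ee^{2t\pm2t\omega}$ and between $\ee^{s_it\pm2t\omega}$, respectively. Thus, when we substitute $y=\varphi_t(x)$, the distortion changes each of the three integrands of $J_\lambda$ by a factor between $\ee^{\pm(N+2)t\omega}$. In the first two integrals this is outweighed by the term $-(N+2)\omega$ in $a$. Using \eqref{eq:rates} and $(q+1)(N+2)\leq L$, we obtain
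\begin{align}
\norm{T_tu}^2&\leq\ee^{\mu t}\int_\Omega|\nabla u+tu\nabla a|^2\dx,\label{eq:A}\\
\int_\Omega|T_tu|^p\dmu{s_1}&\leq\ee^{\mu t}\int_\Omega|u|^p\dmu{s_1},\label{eq:B}\\
\int_\Omega|T_tu|^q\dmu{s_2}&\geq\ee^{\mu t}\int_\Omega\ee^{t(\kappa-L\omega)}|u|^q\dmu{s_2}.\label{eq:C}
\end{align}

If $u\in C_c^\infty(\Omega)$, then $(T_tu)(y)$ is smooth in $(t,y)$, because $0\notin\Omega$. By (a), its support stays in a fixed compact subset of $\Omega$. So $t\mapsto T_tu$ is continuous into $\Hone$. By \eqref{eq:A} and the Poincar\'e inequality, $\norm{T_tu}\leq C\norm u$ with $C$ independent of $t$. By density, the $T_t$ are uniformly bounded operators on $\Hone$, the map $(t,u)\mapsto T_tu$ is continuous, and \eqref{eq:A}--\eqref{eq:C} hold for all $u\in\Hone$.

Now let $u\geq0$. In \eqref{eq:C} we use $\ee^z\geq1+z$. On $B_r$ we have $\kappa-L\omega\geq2\theta$, while outside $B_r$ both $\omega$ and $|x|^{-s_2}$ are bounded. Combining the three estimates, we find
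\[
\ee^{-\mu t}J_\lambda(T_tu)\leq J_\lambda(u)-2\theta t\,G(u)+Ct\int_\Omega\big(u|\nabla u|+u^2+u^q\big)\dx.
\]
Since $p>q>2$ and $|x|^{-s_1}$ has a positive lower bound on $\Omega$, Young's inequality gives $K>0$, independent of $u$, with
\begin{equation}\label{eq:young}
C\int_\Omega\big(u|\nabla u|+u^2+u^q\big)\dx\leq\theta\big(E_\lambda(u)+K\big).
\end{equation}
Substituting this and $G=E_\lambda-J_\lambda$ yields \eqref{eq:key}.
\end{proof}

\section{The existence criterion}
We return to the assumptions \eqref{eq:assumptions} and prove the two implications of Theorem \ref{thm:exist} in turn.

\begin{proof}[Proof of necessity in Theorem \ref{thm:exist}]
Let $q\leq q_0(p)$ and $b=(q-2)/(p-2)\in(0,1)$. Then $q=2(1-b)+pb$ and $s_2\leq2(1-b)+s_1b$. As $\Omega$ is bounded, a positive solution $u$ satisfies
\[
\frac{u^q}{|x|^{s_2}}\leq C\lambda^{-b}\left(\frac{u^2}{|x|^2}\right)^{1-b}\left(\frac{\lambda u^p}{|x|^{s_1}}\right)^b
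\leq C\lambda^{-b}\left(\frac{u^2}{|x|^2}+\frac{\lambda u^p}{|x|^{s_1}}\right).
\]
We test \eqref{eq:problem} with $u$ and apply the Hardy inequality:
\[
\norm u^2+\lambda\int_\Omega u^p\dmu{s_1}=\int_\Omega u^q\dmu{s_2}\leq C\lambda^{-b}\left(\norm u^2+\lambda\int_\Omega u^p\dmu{s_1}\right).
\]
Hence $\lambda^b\leq C$, where $C$ depends on neither $u$ nor $\lambda$. So there is no positive solution for large $\lambda$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm:exist} and of (i)--(iii)]
Let $q>q_0(p)$, so that $\kappa>0$.

\emph{Step 1: the levels.} By \eqref{eq:HS} there is $\rho>0$, independent of $\lambda$, such that $J_\lambda(u)\geq\norm u^2/4$ for $\norm u\leq\rho$. Every path in $\Gamma_\lambda$ thus meets the sphere $\norm u=\rho$, and all the levels in (i) and (ii) are at least $\rho^2/4$.

Take $0\leq v\in C_c^\infty(\{x_N>0\})$ with $v\ne0$. Since $h(x')=o(|x'|)$, the support $\ee^{-t}\supp v$ of $v_t$ lies in $\Omega$ for large $t$. By \eqref{eq:scaling},
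\[
J_\lambda(v_t)=\ee^{\mu t}\big(E_\lambda(v)-\ee^{\kappa t}G(v)\big)<0\quad\text{for large }t.
\]
Hence $\Gamma_\lambda\ne\varnothing$ and $c_\lambda<\infty$. If $\lambda\leq\lambda_+$, then $J_\lambda\leq J_{\lambda_+}$ and $\Gamma_{\lambda_+}\subset\Gamma_\lambda$, so $\rho^2/4\leq c_\lambda\leq c_{\lambda_+}$. This proves (iii).

\emph{Step 2: functions of large norm.} Fix $\lambda$ and write $J=J_\lambda$. Let $\Gamma$ be either $\Gamma_\lambda$ or a class $\Gamma(e)$ as in (ii), and let $c>0$ be its level. By Lemma \ref{lem:positive}, it remains to prove that $c$ is a critical value of $J$.

Apply Lemma \ref{lem:dilation} with $\theta=\kappa/4$, and choose $R>0$ with
\[
\theta\big(R^2/2-2(c+1)-K\big)\geq\mu(c+1)+1.
\]
If $u\geq0$, $\norm u\geq R$ and $0\leq J(u)\leq c+1$, then \eqref{eq:key} gives
\begin{equation}\label{eq:descent}
J(T_tu)\leq\ee^{\mu t}\big[(1-\mu t)J(u)-t\big]\leq J(u)-t\qquad(0\leq t\leq t_0).
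\end{equation}
Define a continuous map $\Phi:\Hone\to\Hone$ by
\[
\Phi(u)=T_{t(u)}u,\qquad t(u)=\min\big\{t_0,\ J(u)^+,\ (\norm u-R)^+\big\}.
\]
Then
\begin{equation}\label{eq:Phi}
J(\Phi(u))\leq J(u)-t(u)\qquad\text{if }u\geq0\text{ and }J(u)\leq c+1.
\end{equation}
Indeed, this is trivial when $t(u)=0$, and otherwise \eqref{eq:descent} applies.

\emph{Step 3: conclusion.} Suppose that $c$ is not a critical value. The set $S=\{\Phi(u):\norm u\leq R+1\}$ is bounded. By Lemma \ref{lem:PS}, condition \eqref{eq:slope} therefore holds for some $\varepsilon>0$ with $2\varepsilon<\min\{c,t_0\}$. Let $\eta$ be the map given by Lemma \ref{lem:deformation}.

Choose $\gamma\in\Gamma$ with $J\circ\gamma\leq c+\varepsilon$. The map $u\mapsto u^+$ is continuous on $\Hone$, does not increase $J$, and fixes the endpoints of $\gamma$. So we may assume that $\gamma$ consists of nonnegative functions. At both endpoints $J\leq0$, so they are fixed by $\Phi$ and by $\eta$. Hence $\eta\circ\Phi\circ\gamma\in\Gamma$.

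Let $u$ be a point of $\gamma$. If $\norm u\leq R+1$, then $\Phi(u)\in S$ and $J(\Phi(u))\leq c+\varepsilon$ by \eqref{eq:Phi}, so $J(\eta(\Phi(u)))\leq c-\varepsilon$. If $\norm u>R+1$, then $t(u)=\min\{t_0,J(u)^+\}$, and \eqref{eq:Phi} gives
\[
J(\eta(\Phi(u)))\leq J(\Phi(u))\leq\max\{c+\varepsilon-t_0,\,0\}\leq c-\varepsilon.
\]
Thus $J\leq c-\varepsilon$ along $\eta\circ\Phi\circ\gamma$, which contradicts the definition of $c$.
\end{proof}

\section{The energy estimate for positive solutions}
The proof of Theorem \ref{thm:exist} is complete. To deduce Theorem \ref{thm:estimate} from \eqref{eq:key}, we show that $T_t$ cannot lower the energy of a solution to first order in $t$. This takes the place of the Pohozaev identity. A related one-sided scaling argument on star-shaped domains was given by Ros-Oton and Serra \cite{RS}. The next proof splits the potential in the manner of Brezis and Kato \cite{BK}. We again permit $q=\HS{s_2}$.

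\begin{lemma}\label{lem:second}
Let $u$ be a positive solution of \eqref{eq:problem}. There is $C_u>0$ such that
\[
J_\lambda(u+w)\geq J_\lambda(u)-C_u\int_\Omega w^2\dx
\]
for all $w\in\Hone$ of sufficiently small norm.
\end{lemma}
\begin{proof}
We use $J_\lambda'(u)=0$, the convexity of $z\mapsto(z^+)^p$ and Taylor's formula for $z\mapsto(z^+)^q$. They give
\[
J_\lambda(u+w)-J_\lambda(u)\geq\frac12\norm w^2-C\int_\Omega\big(u^{q-2}w^2+|w|^q\big)\dmu{s_2}.
\]
For $M,\sigma>0$, split the term containing $u$ over the sets $\{u>M\}$, $\{u\leq M\}\cap B_\sigma$ and $\{u\leq M\}\setminus B_\sigma$. By H\"older's inequality and \eqref{eq:HS}, the last integral is at most
\[
C\bigg[\Big(\int_{\{u>M\}}u^q\dmu{s_2}\Big)^{\frac{q-2}{q}}+M^{q-2}\sigma^{2-s_2}+\norm w^{q-2}\bigg]\norm w^2+\frac{M^{q-2}}{\sigma^{s_2}}\int_\Omega w^2\dx.
\]
The bracket becomes as small as we wish if we take $M$ large, and then $\sigma$ and $\norm w$ small. Its contribution is then absorbed by $\frac12\norm w^2$.
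\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:estimate}]
Take $\theta=\beta(q_1-q_0(p))/4$ in Lemma \ref{lem:dilation}. The operators \eqref{eq:T} then depend on neither $q$ nor $\lambda$, and the constant $C$ in \eqref{eq:young} can be chosen independently of them. Since $u^q\leq1+u^{q_2}$ and $E_\lambda\geq E_{\lambda_-}$, a single $K$ serves for all $q\in[q_1,q_2]$ and $\lambda\geq\lambda_-$.

For $u\in C_c^\infty(\Omega)$, the definition \eqref{eq:T} gives
\[
(T_tu-u)(\varphi_t(x))=(\ee^{ta(x)}-1)u(x)+\int_0^tX(x)\cdot\nabla u(\varphi_\tau(x))\,\mathrm d\tau.
\]
The Jacobians of the maps $\varphi_\tau$ are bounded above and away from zero. Hence $\norm{T_tu-u}_{L^2}\leq Ct\norm u$, and by density this holds for all $u\in\Hone$.

Let $u$ be a positive solution. Since $T_tu\to u$ in $\Hone$ as $t\downarrow0$, Lemma \ref{lem:second} with $w=T_tu-u$ gives $J_\lambda(T_tu)\geq J_\lambda(u)-O(t^2)$. Insert this in \eqref{eq:key}, subtract $J_\lambda(u)$, divide by $t$ and let $t\downarrow0$. The constant $C_u$ disappears in the limit, and we obtain
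\[
(\mu+2\theta)J_\lambda(u)\geq\theta\big(E_\lambda(u)-K\big).
\]
As $pE_\lambda(u)\geq\norm u^2+\lambda\int_\Omega u^p\dmu{s_1}$, the theorem follows with
\[
c_0=\frac{\theta}{p(\mu+2\theta)},\qquad K_0=\frac{\theta K}{\mu+2\theta}.\qedhere
\]
\end{proof}

\end{document}
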